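\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{times}
\usepackage{amsmath, amssymb, amsthm, amsfonts, fullpage}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}

\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\ord}{ord}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\numberwithin{equation}{section}

\begin{document}

\title{Short proofs on interpolation and the failure of the weak Lefschetz property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nagel and Trok showed that an almost complete intersection generated by $d$-th powers of general linear forms fails the weak Lefschetz property if the number of variables and $d$ are large. Boij and Lundqvist later found all cases of failure. We give a short proof that covers all these cases at once. Its main step is to read off an element annihilated by a power of a general linear form from one coefficient of a power series. No Hilbert function is computed, and neither Stanley's theorem nor a computer is used. The same framework gives brief proofs of the formulas of Nagel and Trok for the least degree of a form vanishing to a given order at $n+2$ or $n+3$ points of $\PP^n$, with no restriction on the order.
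\end{abstract}


\maketitle


\section{Introduction}
\label{sec:intro}

This note concerns ideals generated by powers of linear forms and the interpolation problems dual to them. Its purpose is to give simple, self-contained proofs of the main theorems of Nagel and Trok \cite{NT}.

Let $R = K[x_0,\ldots,x_n]$ be a polynomial ring over a field $K$. A graded Artinian quotient $A$ of $R$ has the \emph{weak Lefschetz property (WLP)} if, for some linear form $\ell$, each of the maps $\times \ell \colon [A]_{j-1} \to [A]_j$ is injective or surjective. Suppose that $K$ has characteristic zero, and consider
\[
A = R/(x_0^d,\ldots,x_n^d, L^d),
\]
where $L$ is a general linear form. Migliore, Mir\'o-Roig, and Nagel \cite{MMN} decided when $A$ has the WLP for odd $n$, and they conjectured that it fails for all even $n \ge 8$ and $d \ge 2$. Nagel and Trok proved failure for $n \gg 0$ and $d \gg 0$ in \cite[Theorem 6.9]{NT}. Their argument combines long chains of Cremona transformations, Stanley's theorem on monomial complete intersections, Eulerian numbers, and the convergence of $B$-splines. Boij and Lundqvist \cite{BL} then settled the conjecture. They showed that the WLP fails exactly when
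\begin{equation}
\label{eq:range}
n \ge 3, \quad d \ge 2, \quad \text{and} \quad (n,d) \notin \{(3,2),\ (4,2),\ (4,3),\ (6,2)\}.
\end{equation}
Their proof also starts from Stanley's theorem. It bounds the first inflection point of the coefficients of $(1+z+\cdots+z^{d-1})^{n+2}$ by an induction, improves the bound by computer for small $d$, and treats six remaining cases separately.

In Theorem~\ref{thm:wlp} we prove failure in the whole range \eqref{eq:range} by a single argument. Put $N = n+2$ and $e = d-1$. As in \cite{BL}, products of determinants show that $\times \ell$ is not surjective in any degree up to an explicit number $r$, which is a little less than $\frac{Ne}{2}$. The laborious part of both earlier proofs is to rule out injectivity by comparing dimensions. We exhibit a kernel instead: an identity of power series shows that injectivity breaks down by degree $\lceil \frac{Ne+2}{3} \rceil$ (see Proposition~\ref{prop:kernel}). Hence the WLP fails if $3r \ge Ne+2$. For $n \ge 3$ and $d \ge 2$, this inequality excludes just the four pairs in \eqref{eq:range}.

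The other main results of \cite{NT} determine the least degree $\alpha (I_Z^{(k)})$ of a nonzero form vanishing to order $k$ on a set $Z$ of $n+2$ or $n+3$ points in $\PP^n$, together with the regularity of the dual algebra. We recover them in Theorems~\ref{thm:n+2} and \ref{thm:n+3}, each time with one Cremona transformation. For $n+3$ points and odd $n$ the numerical hypotheses of \cite[Theorem 4.4]{NT} are not needed. In characteristic zero they were first removed in \cite{BL}, using the upper bound on the regularity from \cite{NT}.

Several ingredients come from earlier work. The description of fat points by translation invariants goes back to Nagata \cite{Nagata} (see also \cite{CT, SX}), and the duality with powers of linear forms is due to Emsalem and Iarrobino \cite{EI}. The determinants we use are those of Castravet and Tevelev \cite{CT}, and Lemma~\ref{lem:products} is a uniform version of the construction in \cite[Section 3]{BL}. The geometry behind Theorem~\ref{thm:n+3} appears in \cite{BDP, CT} (see Remark~\ref{rem:curve}). Identity \eqref{eq:current} is a relation familiar from the work of Feigin and Feigin \cite{FF} on tensor products of $\mathfrak{sl}_2$-modules. For $d=2$, Booth, Singh, and Vraciu \cite{BSV} have already constructed elements in the kernel of $\times \ell$. The step that we believe to be new is the use of \eqref{eq:current} to produce a nonzero kernel for every $d$.

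Section~\ref{sec:prelim} sets up the tools. Sections~\ref{sec:n+2} and \ref{sec:n+3} deal with $n+2$ and $n+3$ points. Section~\ref{sec:wlp} treats the WLP. It relies only on Lemmas~\ref{lem:duality} and \ref{lem:products} and may be read directly after them. We close with some comments and a question.


\section{Preliminary Results}
\label{sec:prelim}

Unless stated otherwise, the field $K$ is arbitrary. Let $W \subset K^N$ be a linear subspace. A polynomial $F \in K[X_1,\ldots,X_N]$ is \emph{$W$-invariant} if $F(X + \lambda w) = F(X)$ for all $w \in W$, where $\lambda$ is an indeterminate. For integers $j \ge 0$ and $e$, set
\[
\cL_W (j, e) = \{ W\text{-invariant forms of degree $j$ that have degree at most $e$ in each } X_i \}.
\]
The ring $S = K[y_1,\ldots,y_N]$ acts on $K[X_1,\ldots,X_N]$ by $y_i \circ F = \partial F/\partial X_i$.

\begin{lemma}
\label{lem:duality}
Assume that $K$ has characteristic zero and $e \ge 0$. Let $J \subset S$ be the ideal generated by $y_1^{e+1},\ldots,y_N^{e+1}$ and the linear forms $\sum_i w_i y_i$ with $w \in W$. Then differentiation induces a perfect pairing $[S/J]_j \times \cL_W (j,e) \to K$.
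\end{lemma}

\begin{proof}
The pairing between forms of degree $j$ in the two polynomial rings is perfect. A form $F$ is orthogonal to $[J]_j$ if and only if the generators of $J$ annihilate it, and this says that $F \in \cL_W (j,e)$.
\end{proof}

We will mostly take $W = \langle \one, a \rangle$, where $\one = (1,\ldots,1)$ and $a = (a_1,\ldots,a_N)$ has distinct entries. For a subset $I \subset \{1,\ldots,N\}$ with $2k+1$ elements, consider, as in \cite[Theorem 1.1]{CT}, the determinant with rows indexed by $I$
\[
F_I = \det \big ( 1,\ a_i,\ \ldots,\ a_i^k,\ X_i,\ a_i X_i,\ \ldots,\ a_i^{k-1} X_i \big )_{i \in I}.
\]
It is a linear combination of squarefree monomials of degree $k$ in the $X_i$ with $i \in I$, and $F_I = 1$ if $k=0$. By Laplace expansion, each coefficient is, up to sign, a product of two Vandermonde determinants. Thus $F_I \neq 0$. Replacing every $X_i$ by $X_i + \lambda + \mu a_i$ adds combinations of the first $k+1$ columns to the others. Hence $F_I$ is $W$-invariant.

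\begin{lemma}
\label{lem:products}
Let $W = \langle \one, a \rangle$ be as above, and let $m \ge 1$ be an integer with $2m+1 \le N$. If $j \ge 0$ and $(2m+1) j \le m N e$, then $\cL_W (j,e)$ contains a product of determinants $F_I$ with $|I| \le 2m+1$. In particular, $\cL_W (j,e) \neq 0$.
\end{lemma}

\begin{proof}
Put $c = Ne - 2j$. The assumption reads $0 \le j \le mc$, so we can write $j = k_1 + \cdots + k_c$ with $0 \le k_\nu \le m$. Write down the list $1,\ldots,N$ a total of $e$ times in a row. The result has length $2j+c$. Cut it into consecutive blocks $I_1,\ldots,I_c$ of lengths $2k_1+1,\ldots,2k_c+1$. No block is longer than $N$, so none contains an index twice, and each index lies in exactly $e$ blocks. Therefore $F_{I_1} \cdots F_{I_c} \in \cL_W (j,e)$.
\end{proof}

The rest of this section is needed only for interpolation. Given a form $F \neq 0$ and a vector $v$, let $\deg_v F$ be the degree of $F(X + \lambda v)$ in $\lambda$, and let $\ord_v F$ be the order of vanishing of $F$ at $v$. Then, for all vectors $v, v'$ and scalars $\beta, \beta'$,
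\begin{equation}
\label{eq:directional}
\deg_v F = \deg F - \ord_v F \quad \text{and} \quad \deg_{\beta v + \beta' v'} F \le \deg_v F + \deg_{v'} F.
\end{equation}
The equality follows from $F(X + \lambda v) = \lambda^{\deg F} F(v + X/\lambda)$. The inequality holds because $F(X + \lambda v + \mu v')$ has degree $\deg_v F$ in $\lambda$ and degree $\deg_{v'} F$ in $\mu$.

Let $Z \subset \PP^n$ be a set of $N$ points that span $\PP^n$. Choose coordinate vectors $v_1,\ldots,v_N \in K^{n+1}$ for them, and let $\ell_i \in R$ be the linear form with coefficient vector $v_i$. These are the \emph{dual linear forms} of $Z$. The \emph{space of relations} of $Z$ is the kernel $W$ of the surjection $\pi \colon K^N \to K^{n+1}$, $w \mapsto \sum_i w_i v_i$. We write $I_Z^{(k)}$ for the ideal generated by the forms that vanish to order at least $k$ at all points of $Z$.

\begin{lemma}
\label{lem:points}
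With this notation, $[I_Z^{(k)}]_j \cong \cL_W (j, j-k)$. If $K$ has characteristic zero, then $[R/(\ell_1^d,\ldots,\ell_N^d)]_j$ is dual to $\cL_W (j, d-1)$.
\end{lemma}

\begin{proof}
The map $G \mapsto G(\pi (X))$ identifies $[R]_j$ with the $W$-invariant forms of degree $j$. The degree of $G(\pi (X))$ in $X_i$ is $\deg_{v_i} G = j - \ord_{v_i} G$, which proves the first claim. The second follows from Lemma~\ref{lem:duality} with $e = d-1$, since $y_i \mapsto \ell_i$ induces an isomorphism $S/J \cong R/(\ell_1^d,\ldots,\ell_N^d)$.
\end{proof}

Finally, we record the effect of the standard Cremona transformation. From now on, arithmetic with vectors is entrywise, and a scalar $\tau$ also stands for $\tau \one$. If $F \neq 0$ is a form of degree $j$ and of degree at most $e$ in each $X_i$, then
\[
F^* = (X_1 \cdots X_N)^e \, F(1/X_1,\ldots,1/X_N)
\]
is a form of degree $Ne - j$. Inversion is an automorphism of the torus, on which $X_1 \cdots X_N$ is a unit. Hence $\ord_{1/v} F^* = \ord_v F$ for every $v$ without zero entries. By \eqref{eq:directional}, this means
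\begin{equation}
\label{eq:Cremona}
\deg_{1/v} F^* = \deg_v F + Ne - 2j.
\end{equation}


\section{Interpolation at $n+2$ points}
\label{sec:n+2}

We first prove \cite[Theorem 3.7]{NT}.

\begin{theorem}
\label{thm:n+2}
Let $Z$ be a set of $n+2$ points that span $\PP^n$, with dual linear forms $\ell_1,\ldots,\ell_{n+2}$. Let $t+2$ be the smallest size of a linearly dependent subset of $Z$. Then, for all $k \ge 1$,
\[
\alpha (I_Z^{(k)}) = \left \lceil \frac{(2n+2-t) k}{2n-t} \right \rceil .
\]
If $K$ has characteristic zero, then, for all $d \ge 1$,
\[
\reg R/(\ell_1^d,\ldots,\ell_{n+2}^d) = \left \lfloor \frac{(2n+2-t)(d-1)}{2} \right \rfloor .
\]
\end{theorem}

Here the regularity of a graded Artinian algebra is the largest degree in which it is nonzero.

\begin{proof}
After reordering and rescaling the vectors $v_i$, the space of relations $W$ is spanned by the vector $(1,\ldots,1,0,\ldots,0)$ with $t+2$ ones and $n-t$ zeros. By Lemma~\ref{lem:points}, both formulas follow once we show that
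\begin{equation}
\label{eq:n+2}
\cL_W (j,e) \neq 0 \quad \text{if and only if} \quad j \le \frac{(t+2) e}{2} + (n-t) e.
\end{equation}

Let $0 \neq F \in \cL_W (j,e)$. View $F$ as a polynomial in the last $n-t$ variables, and let $G \in K[X_1,\ldots,X_{t+2}]$ be a nonzero coefficient. Then $\deg G \ge j - (n-t) e$ and $\deg_{\one} G = 0$. Formula~\eqref{eq:Cremona}, applied in $t+2$ variables, gives $0 \le \deg_{\one} G^* = (t+2) e - 2 \deg G$. The inequality in \eqref{eq:n+2} follows.

Conversely, assume this inequality. Write down the list $1,\ldots,t+2$ a total of $e$ times and cut it into consecutive pairs, discarding the last entry if the length is odd. Take the linear form $X_i - X_{i'}$ for each pair $(i,i')$, and take $e$ copies of each of the last $n-t$ variables. This gives at least $j$ linear forms, and the product of any $j$ of them lies in $\cL_W (j,e)$.
\end{proof}


\section{Interpolation at $n+3$ points}
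\label{sec:n+3}

We now show that the bound in Lemma~\ref{lem:products} is optimal when $m$ is as large as possible.

\begin{proposition}
\label{prop:n+3}
Let $K$ be algebraically closed, $N \ge 3$, and $m = \lfloor \frac{N-1}{2} \rfloor$. Let $W = \langle \one, a \rangle$, where $a \in K^N$ has distinct entries. Then $\cL_W (j,e) \neq 0$ if and only if $(2m+1) j \le m N e$.
\end{proposition}

\begin{proof}
Let $0 \neq F \in \cL_W (j,e)$ and put $c = Ne - 2j$. In view of Lemma~\ref{lem:products}, we only have to show $j \le mc$.

Let $U$ be the set of $\tau \in K$ that differ from all $a_i$ and all $a_i + 1$. Fix $\tau \in U$ and put $b = \tau - a$. The vectors $\one$ and $b-1$ lie in $W$, so \eqref{eq:Cremona} gives
\[
\deg_{\one} F^* = \deg_{1/(b-1)} F^* = c.
\]
Since $1 + \frac{1}{b-1} = \frac{b}{b-1}$, we get $\deg_{b/(b-1)} F^* \le 2c$ from \eqref{eq:directional}. Using \eqref{eq:Cremona} again yields $\deg_{1 - 1/b} F \le c$. As $\deg_{\one} F = 0$, we conclude that
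\begin{equation}
\label{eq:curve}
\deg_{1/(\tau - a)} F \le c \quad \text{for all } \tau \in U.
\end{equation}

Now consider the morphism
\[
\Phi \colon W \times K^m \times U^m \to K^N, \quad (w, \lambda, \tau) \mapsto w + \sum_{\nu=1}^m \frac{\lambda_\nu}{\tau_\nu - a}.
\]
At a point where all $\lambda_\nu = 1$ and the $\tau_\nu$ are distinct, the image of its differential is spanned by $\one$, $a$, and the vectors $(\tau_\nu - a)^{-1}$ and $(\tau_\nu - a)^{-2}$. By partial fractions, this span contains $f(a)/\prod_\nu (\tau_\nu - a)^2$ for every polynomial $f$ of degree at most $2m+1$. Since $N \le 2m+2$, it is all of $K^N$. Hence $\Phi$ is dominant, and its image contains a vector $v$ with $F(v) \neq 0$. For this vector, \eqref{eq:directional} and \eqref{eq:curve} give $j = \deg_v F \le mc$.
\end{proof}

The next result contains \cite[Theorem 4.4]{NT} and \cite[Conjecture 7.2]{NT}.

\begin{theorem}
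\label{thm:n+3}
Let $Z \subset \PP^n$ be a set of $n+3$ points, any $n+1$ of which are linearly independent, with dual linear forms $\ell_1,\ldots,\ell_{n+3}$. Then, for all $k \ge 1$,
\[
\alpha (I_Z^{(k)}) = \begin{cases}
\left \lceil \frac{(n+2) k}{n} \right \rceil & \text{if $n$ is even,} \\[1ex]
\left \lceil \frac{(n+1)(n+3) k}{n^2+2n-1} \right \rceil & \text{if $n$ is odd.}
\end{cases}
\]
If $K$ has characteristic zero, then, for all $d \ge 1$,
\[
\reg R/(\ell_1^d,\ldots,\ell_{n+3}^d) = \begin{cases}
\frac{(n+2)(d-1)}{2} & \text{if $n$ is even,} \\[1ex]
\left \lfloor \frac{(n+1)(n+3)(d-1)}{2(n+2)} \right \rfloor & \text{if $n$ is odd.}
\end{cases}
\]
\end{theorem}

\begin{proof}
Field extensions preserve Hilbert functions, so we may take $K$ algebraically closed. Put $N = n+3$. The space of relations $W$ has dimension two, and a nonzero vector in $W$ has at most one zero entry. Thus each coordinate hyperplane meets $W$ in a line, and some vector in $W$ has no zero entry. After rescaling the $v_i$, this vector is $\one$. Write $W = \langle \one, a \rangle$. The entries of $a$ are distinct because each $a - a_i \one$ has only one zero entry.

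By Lemma~\ref{lem:points} and Proposition~\ref{prop:n+3}, the regularity is $\lfloor \frac{mN(d-1)}{2m+1} \rfloor$, and $\alpha (I_Z^{(k)})$ is the least $j$ with $(2m+1) j \le mN(j-k)$, namely $\lceil \frac{mNk}{mN - 2m - 1} \rceil$. It remains to substitute $m = \frac{n+2}{2}$ for even $n$ and $m = \frac{n+1}{2}$ for odd $n$.
\end{proof}

\begin{remark}
\label{rem:curve}
(i) The map $\pi$ sends the vectors $1/(\tau - a)$ to points of the rational normal curve through $Z$. Thus \eqref{eq:curve} is the known estimate for the multiplicity of a hypersurface along this curve (see \cite[Section 4]{CT}). Brambilla, Dumitrescu, and Postinghel \cite{BDP} extended that estimate to the secant varieties of the curve in their study of the effective cone of $\PP^n$ blown up at $Z$. The proof of Proposition~\ref{prop:n+3} is an elementary version of this idea.

(ii) The regularity formulas are stated in \cite{NT} with no hypothesis on $K$, but one is needed. If $K$ has characteristic $p$ and $d = p$, then the powers $\ell_i^d$ generate $(x_0^p,\ldots,x_n^p)$, and the regularity is $(n+1)(p-1)$. The formulas for $\alpha (I_Z^{(k)})$ hold over every field, as shown above.
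\end{remark}


\section{Failure of the weak Lefschetz property}
\label{sec:wlp}

In this section $K$ has characteristic zero. Fix integers $N \ge 3$ and $e \ge 1$, and put
\begin{equation}
\label{eq:A}
A = K[y_1,\ldots,y_N]/(y_1^{e+1},\ldots,y_N^{e+1},\ y_1 + \cdots + y_N).
\end{equation}
Let $\ell = a_1 y_1 + \cdots + a_N y_N$, where the $a_i$ are distinct, and let $W = \langle \one, a \rangle$. By Lemma~\ref{lem:duality}, the space $[A/\ell A]_j$ is dual to $\cL_W (j,e)$. The following statement replaces all estimates of Hilbert functions.

\begin{proposition}
\label{prop:kernel}
Let $j$ and $s$ be integers with $0 \le s < j$ and $s + 2j = Ne+1$. Then the map $\times \ell^{\,j-s} \colon [A]_s \to [A]_j$ is not injective.
\end{proposition}

\begin{proof}
Put $p_k = \sum_i a_i^k y_i$, so that $p_0 = 0$ and $p_1 = \ell$ in $A$. In $A[[u]]$, consider
\[
Q = \prod_{i=1}^N (1 - a_i u)^e \quad \text{and} \quad Y = \sum_{i=1}^N \frac{y_i}{1 - a_i u} = u (\ell + u T), \quad \text{where } T = p_2 + p_3 u + \cdots .
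\]
Since $y_i^{e+1} = 0$, the multinomial theorem gives
\begin{equation}
\label{eq:current}
Q \, Y^j = \sum_{\substack{b_1 + \cdots + b_N = j \\ 0 \le b_i \le e}} \binom{j}{b_1,\ldots,b_N} \prod_{i=1}^N y_i^{b_i} (1 - a_i u)^{e - b_i}.
\end{equation}
This is a polynomial in $u$ of degree at most $Ne - j = j+s-1$. Hence its coefficient of $u^{j+s}$ vanishes. Writing $[u^k]$ for the coefficient of $u^k$, we obtain
\[
0 = [u^s] \big ( Q \, (\ell + uT)^j \big ) = \ell^{\,j-s} g, \quad \text{where } \ g = \sum_{i=0}^s \binom{j}{i} \ell^{\,s-i} \, [u^{s-i}] (Q \, T^i) \in [A]_s.
\]

It remains to see that $g \neq 0$. As $g \equiv \binom{j}{s} p_2^s$ modulo $\ell$, it suffices to show that $p_2^s \neq 0$ in $A/\ell A$. We have $3s < s + 2j = Ne+1$. Thus Lemma~\ref{lem:products} with $m=1$ provides a product of linear forms $F_{I_1} \cdots F_{I_s} \in \cL_W (s,e)$, where all $|I_\nu| = 3$. For a set $I$ with three elements, $F_I = \det (1, a_i, X_i)_{i \in I}$, and so $p_2 \circ F_I = \det (1, a_i, a_i^2)_{i \in I} \neq 0$. Therefore
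\[
p_2^s \circ (F_{I_1} \cdots F_{I_s}) = s! \prod_{\nu=1}^s (p_2 \circ F_{I_\nu}) \neq 0,
\]
and Lemma~\ref{lem:duality} shows that $p_2^s \neq 0$ in $A/\ell A$.
\end{proof}

We are ready for the main result. It contains \cite[Theorems 6.5 and 6.9]{NT} and all cases of failure in \cite[Theorem 1.1]{BL}.

\begin{theorem}
\label{thm:wlp}
Let $L \in R = K[x_0,\ldots,x_n]$ be a linear form all of whose coefficients are nonzero. Assume $n \ge 3$, $d \ge 2$, and $(n,d) \notin \{(3,2), (4,2), (4,3), (6,2)\}$. Then $R/(x_0^d,\ldots,x_n^d,L^d)$ does not have the WLP.
\end{theorem}

\begin{proof}
Put $N = n+2$ and $e = d-1$. Rescale the variables so that $L = x_0 + \cdots + x_n$. Sending $y_1,\ldots,y_N$ to $x_0,\ldots,x_n,-L$ identifies the algebra $A$ in \eqref{eq:A} with the given one. Suppose it has the WLP. Maximal rank is an open condition and $K$ is infinite, so multiplication by some $\ell = \sum_i a_i y_i$ with distinct $a_i$ has maximal rank in every degree. Set
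\[
m = \left \lfloor \frac{N-1}{2} \right \rfloor \ge 2, \qquad r = \left \lfloor \frac{mNe}{2m+1} \right \rfloor, \qquad s = Ne + 1 - 2r \ge 1.
\]
Lemmas~\ref{lem:duality} and \ref{lem:products} give $[A/\ell A]_j \neq 0$ for $0 \le j \le r$. For these $j$ the map $\times \ell \colon [A]_{j-1} \to [A]_j$ is not surjective, so it is injective. This contradicts Proposition~\ref{prop:kernel} with $j = r$, provided $s < r$, that is, $3r - Ne \ge 2$.

If $N = 2m+1$, then $r = me$ and $3r - Ne = (m-1) e$. This is at least $2$ unless $(m,e) = (2,1)$, which means $(n,d) = (3,2)$.

If $N = 2m+2$, then
\[
3r - Ne = (m-2) e + 3 \left \lfloor \frac{me}{2m+1} \right \rfloor .
\]
For $e \ge 3$ the second summand is at least $3$. For $e \le 2$ the first summand is at least $2$ unless $(m,e)$ is $(2,1)$, $(2,2)$, or $(3,1)$, which means that $(n,d)$ is $(4,2)$, $(4,3)$, or $(6,2)$.
\end{proof}


\section{Concluding Comments and a Question}
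\label{sec:final}

Theorem~\ref{thm:wlp} cannot be extended, since the WLP is known to hold for all other pairs $(n,d)$ (see \cite[Theorem 1.1]{BL}). We have not reproved these positive cases. Nor have we reproved the value of the Hilbert function in top degree found in \cite[Proposition 4.1]{NT}, which the original argument needs and ours does not.

The condition $3j \ge Ne+2$ in Proposition~\ref{prop:kernel} has a geometric meaning. By \eqref{eq:curve}, every form in $\cL_W (j,e)$ vanishes to order at least $3j - Ne$ along the rational normal curve. So the kernel appears as soon as this number reaches two. This matches the role of the curve as an obstruction in the dimension formulas of \cite{BDP, LPS}.

Let $A$ be the algebra in \eqref{eq:A}, let $\ell$ be general, and put $j_0 = \lceil \frac{Ne+2}{3} \rceil$. Proposition~\ref{prop:kernel} applies to $j_0$ and shows that $\times \ell \colon [A]_{j-1} \to [A]_j$ has a nonzero kernel for some $j \le j_0$. For squares and cubes, Booth, Singh, and Vraciu \cite{BSV} proved that this map is injective whenever $j < j_0$, and for squares they showed that the bound is sharp. It follows that $j_0$ is the first degree in which injectivity fails for cubes as well.

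\begin{question}
Is there an equally short argument showing that $\times \ell \colon [A]_{j-1} \to [A]_j$ is injective for all $j < j_0$ and every exponent $d$?
\end{question}


\end{document}
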